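\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}[theorem]{Main Theorem}
\newtheorem*{xHir}{Hironaka's Theorem}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\frakX}{\mathfrak{X}}

\begin{document}

\title[Equisingular deformations of a cone]{On the tangent cones in an equisingular deformation of a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parusi\'nski and P\u aunescu showed that the tangent cones in a Whitney equisingular deformation of a homogeneous surface in $\C^3$ again form a Whitney equisingular family. We give an elementary proof of their theorem, by counting the sheets of one branched covering. The method also answers their question on the deformation of a surface to its tangent cone.
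\end{abstract}

\maketitle

\section{Introduction}

In \cite{Te90}, Teissier used the cone over a line arrangement to exhibit a Whitney equisingularity class with no representative over $\Q$. His argument needs to know that, when this cone is deformed equisingularly, the tangent cones of the fibres stay equisingular. Parusi\'nski and P\u aunescu \cite{PP25} found that the theorem of \cite{LT79} invoked for this purpose fails for non-isolated singularities. They corrected the example and proved the required statement for every reduced cone in $\C^3$. This is their Main Theorem, Theorem \ref{thm:main} below.

Their proof, the only one we know of, uses the structure theory of limits of tangent spaces \cite{LT88}, an extension to non-isolated singularities of a theorem of Henry and L\^e \cite{HL75}, the fact that Whitney's conditions imply the strict Thom condition \cite{Pa93, BMM94}, the equidimensionality results of \cite{HMS84}, and the Milnor number criterion for plane curves. The proof given here uses none of these. Apart from the basic local theory of analytic sets, it quotes only Hironaka's equimultiplicity theorem, which is also used in \cite{PP25}.

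The idea is the following. Blowing up the parameter space turns a family of surfaces with parameter $y$ into a family of plane curves with parameters $(y,t)$. The tangent cones appear at $t=0$, while the hypothesis gives equisingularity for $t\neq0$. Since the special fibre is a cone, the curve over $(0,t)$ is the same for all $t$. Hence whether its ramification points split can be decided at $(0,t_0)$, $t_0\ne 0$, and there they do not. This is Lemma \ref{lem:key}. All the claims are then read off from a Puiseux parametrisation.

The two facts on plane curves that we need are due to Zariski \cite[Section 8]{Za65}; see also the survey \cite{Pa21}. We include their short proofs in Section \ref{sec:curves}. The rescaling $t^{-d}f(tx)$ is classical, and it is used in \cite{LT79} and \cite{PP25}; the latter paper also slices the normal cone into plane curves. What we add is Lemma \ref{lem:key} and the resulting proof, given in Section \ref{sec:proof}. Section \ref{sec:deformation}, which is not needed for that proof, answers the Question of \cite[Section 4]{PP25}.

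\medskip
\noindent
\textbf{Notation.} All statements concern germs at the origin, and cones are taken with their reduced structure. In coordinates $(v,w)$, a stratum $A$ satisfies Whitney's conditions along $\{v=0\}$ if and only if the following holds: whenever points $(v,w)\in A$ tend to a point of $\{v=0\}$, and both their tangent spaces and the lines $\C(v,0)$ converge, the limit tangent space contains $\{v=0\}$ and the limit line. We always use the conditions in this form.

\begin{xHir}[{\cite[Corollary 6.2]{Hi69}}]
Let $g(v,w)$ be a reduced analytic germ of multiplicity $m$, and let $\{v=0\}$ be a stratum of a Whitney stratification of $g^{-1}(0)$. Then $g$ has multiplicity $m$ at every point of this stratum. That is, $g=g_m+g_{m+1}+\cdots$ with $g_i$ homogeneous of degree $i$ in $v$, and $g_m(v,0)\not\equiv0$.
\end{xHir}

\section{Families of plane curves}\label{sec:curves}

Let $G(u,s)$ be an analytic germ, where $u=(u_1,u_2)\in\C^2$ and $s\in\C^k$. We assume that $G(u,0)$ is reduced, of multiplicity $m\ge1$, and that its tangent cone does not contain the $u_2$-axis. Put
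\begin{equation}\label{eq:WZ}
W=\{G=0\},\qquad Z=\{G=\partial G/\partial u_2=0\}\supset W_{\sing}.
\end{equation}
The graph $\{u=\sigma(s)\}$ of an analytic map $\sigma$ will be called a \emph{section}. Replacing $u$ by $u-\sigma(s)$ moves it to $\{u=0\}$ and preserves the assumptions and the definition of $Z$.

\begin{lemma}\label{lem:nopolar}
If $W_{\sing}$ is a section and $(W_{\reg},W_{\sing})$ satisfies Whitney's conditions, then $Z=W_{\sing}$.
\end{lemma}

\begin{proof}
We may assume $W_{\sing}=\{u=0\}$. Suppose that a sequence of points of $Z\cap W_{\reg}$ tends to the origin. Pass to a subsequence along which $u/|u|\to v$ and the tangent hyperplanes to $W$ tend to $H$. By Hironaka's Theorem, $v$ lies in the tangent cone of $G(u,0)=0$, so it is not on the $u_2$-axis. Now $H$ contains the $u_2$-axis by the definition of $Z$, and it contains $(v,0)$ and $\{u=0\}$ by Whitney's conditions. These span $\C^2\times\C^k$, a contradiction.
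\end{proof}

\begin{lemma}\label{lem:puiseux}
Suppose that $Z$ is empty or is a section. Then $W$ is the union of the images of $m$ analytic maps $(\tau,s)\mapsto(\gamma(\tau,s),s)$, $\tau\in(\C,0)$, of the form
\begin{equation}\label{eq:gamma}
\gamma(\tau,s)=\sigma(s)+\tau^N\bigl(1,\psi(\tau,s)\bigr).
\end{equation}
If $Z$ is not empty, it is the graph of $\sigma$. Moreover, $W_{\sing}=Z$ and $(W_{\reg},Z)$ satisfies Whitney's conditions.
\end{lemma}

\begin{proof}
If $Z$ is empty, then $m=1$ and the implicit function theorem gives the claim with $N=1$. Otherwise $m\ge2$, and we may assume that $Z=\{u=0\}$ and that $G$ is a Weierstrass polynomial of degree $m$ in $u_2$. Its roots are simple for $u_1\ne0$, so they form a covering of a punctured disc times a polydisc. The substitution $u_1=\tau^N$, $N=m!$, makes this covering trivial. The roots thus become bounded analytic functions $\xi_1,\dots,\xi_m$ of $(\tau,s)$, and they extend to $\tau=0$ by Riemann's theorem.

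For $i\neq j$ the difference $\xi_i-\xi_j$ has no zeros outside $\tau=0$, so it is a power of $\tau$ times a unit. The assumption on the tangent cone gives $\xi_j(\tau,0)=O(\tau^N)$. Hence $\tau^N$ divides every difference. For $u_1=0$ all the roots therefore coincide, and they vanish because $\{u=0\}\subset W$. So their mean, which is analytic in $(u_1,s)$, is also divisible by $u_1=\tau^N$. Thus $\xi_j=\tau^N\psi_j$ with $\psi_j$ analytic. This gives \eqref{eq:gamma}. It also shows that $G$ has multiplicity $m\ge 2$ along $Z$, so $W_{\sing}=Z$.

At the point $(\tau^N,\tau^N\psi,s)$, $\tau\neq0$, the tangent hyperplane to $W$ is
\[
du_2=\Bigl(\psi+\frac{\tau}{N}\frac{\partial\psi}{\partial\tau}\Bigr)du_1+\tau^N\frac{\partial\psi}{\partial s}\,ds .
\]
As $(\tau,s)\to(0,s_*)$ it tends to $du_2=\psi(0,s_*)\,du_1$. This hyperplane contains $Z$ and the limit $\C(1,\psi(0,s_*),0)$ of the lines $\C(u,0)$.
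\end{proof}

\section{Proof of the theorem of Parusi\'nski and P\u aunescu}\label{sec:proof}

\subsection{Exceptional tangents}\label{ssec:exc}
Let $S\subset(\C^3,0)$ be a surface. A line through the origin is an \emph{exceptional tangent} of $S$ if every plane containing it is a limit, at the origin, of tangent planes to $S_{\reg}$; see \cite{HL75, LT79}. The tangent planes to the cone $C_{S,0}$, together with their limits, form the dual of a projective plane curve, and such a dual contains no pencil. So $S$ has no exceptional tangents as soon as every limit of its tangent planes is a limit of tangent planes to $C_{S,0}$.

\subsection{Main Theorem}
Let $x\in\C^3$, $y\in\C^p$ and $Y=\{0\}\times\C^p$. We write $C_{V,Y}$ for the normal cone of an analytic set $V$ along $Y$.

\begin{mainthm}[\cite{PP25}]\label{thm:main}
Let $X$ be the zero set of a reduced analytic germ $f(x,y)$ of multiplicity $d$, and let $\Sigma=X_{\sing}$. Suppose that $f(x,0)$ is homogeneous of degree $d$ and that $X_{\reg}$, $\Sigma\setminus Y$, $Y$ form a Whitney stratification of $X$. Then:
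\begin{enumerate}[label=\roman*)]
\item no fibre $X_y=\{x;\ f(x,y)=0\}$ has an exceptional tangent at $x=0$;
\item Whitney's conditions hold for $((C_{X,Y})_{\reg},Y)$;
\item the singular locus of $C_{X,Y}$ is $C_{\Sigma,Y}$;
\item $C_{\Sigma,Y}\setminus Y$ is a manifold;
\item Whitney's conditions hold for $(C_{\Sigma,Y}\setminus Y,Y)$;
\item $(C_{X,Y})_{\reg}$, $C_{\Sigma,Y}\setminus Y$, $Y$ form a Whitney stratification of $C_{X,Y}$.
\end{enumerate}
\end{mainthm}

\begin{proof}
We may assume $d\ge2$, since otherwise $X$ and $C_{X,Y}$ are smooth and there is nothing to prove.

\medskip
\noindent{\bf Step 1.} We pass to a family of plane curves.

By Hironaka's Theorem, $f=f_d+f_{d+1}+\cdots$ with $f_i$ homogeneous of degree $i$ in $x$. Hence $Y\subset\Sigma$ and $C_{X,Y}=\{f_d=0\}$. Put $h(x)=f(x,0)=f_d(x,0)$.

Limits of tangent spaces to the strata contain $Y$, so near the origin $y$ is a submersion on $X_{\reg}$ and on $\Sigma\setminus Y$. The first fact gives $\Sigma\cap\{y=0\}=\{h=dh=0\}$. The second shows that this set has dimension at most $1$, because $\dim\Sigma\le p+1$. Therefore $h$ is reduced, and so is $f_d$. Let $\Gamma\subset\proj^2$ be the curve $h=0$.

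Fix $q\in\Gamma$. Choose linear coordinates such that $q=[0:0:1]$ and the line $x_1=0$ is not in the tangent cone of $\Gamma$ at $q$. Substitute $x=t(u,1)$, $u\in\C^2$, and set
\[
G(u,y,t)=t^{-d}f(tu,t,y)=f_d(u,1,y)+tf_{d+1}(u,1,y)+\cdots .
\]
This is a family as in Section \ref{sec:curves}, with parameter $s=(y,t)$. Define $W$ and $Z$ by \eqref{eq:WZ}. For $t\ne0$ the substitution is a change of coordinates, and it identifies $W$ with an open subset of $X$. For $t=0$ we get the equation $f_d(u,1,y)=0$ of the projectivised normal cone. Finally, the homogeneity of $f(x,0)$ means that
\begin{equation}\label{eq:constant}
G(u,0,t)=h(u,1)\quad\text{for all } t.
\end{equation}

\medskip
\noindent{\bf Step 2.} We show that Lemma \ref{lem:puiseux} applies to $G$.

\begin{lemma}\label{lem:key}
$Z$ is empty if $q$ is a smooth point of $\Gamma$, and it is a section if $q$ is a singular point.
\end{lemma}

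\begin{proof}
The first case is clear, so let $q$ be singular. Since $h(u,1)$ is reduced and regular in $u_2$, the origin is an isolated point of $Z\cap\{s=0\}$. Choose a small ball $B\subset\C^2$ whose closure contains no other point of this set. Then choose a small polydisc $T\subset\C^{p+1}$ such that $Z$ does not meet $\partial B\times T$, and regard $Z$ as a subset of $B\times T$. The projection $\pi\colon Z\to T$ is proper, hence finite. As $Z$ is given by two equations, it has pure dimension $\dim T$. So $\pi$ is a branched covering, and we may count its sheets over any non-empty open subset of $T$.

Take $s_0=(0,t_0)\in T$ with $t_0\ne0$. By \eqref{eq:constant}, the only point of $\pi^{-1}(s_0)$ is $w_0=(0,s_0)$, and $G$ satisfies the assumptions of Section \ref{sec:curves} at $w_0$. The germ $(W,w_0)$ is the germ of $X$ at $x=(0,0,t_0)$, $y=0$. There $\Sigma$ is a manifold on which $y$ is a submersion, and the fibre over $y=0$ is the $x_3$-axis. Hence $(y,x_3)=(y,t)$ are local coordinates on $\Sigma$. In other words, $W_{\sing}$ is a section near $w_0$. Whitney's conditions hold along it by hypothesis, so $Z=W_{\sing}$ near $w_0$ by Lemma \ref{lem:nopolar}.

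Since $\pi$ is proper, it follows that $\pi^{-1}(s)$ is a single point for every $s$ near $s_0$. Thus $\pi$ has one sheet, and by Riemann's theorem $Z$ is the graph of an analytic map on all of $T$.
\end{proof}

It follows that Lemma \ref{lem:puiseux} applies both to $G$ and to its restriction to $t=0$. With $\gamma$ running over the maps \eqref{eq:gamma} for $G$, the points near the origin with $x\neq0$ and $[x]$ near $q$ are given by
\begin{alignat}{2}
x&=t\,\bigl(\gamma(\tau,y,t),1\bigr)&\qquad&\text{on } X,\label{eq:X}\\
x&=\lambda\,\bigl(\gamma(\tau,y,0),1\bigr)&&\text{on } C_{X,Y}.\label{eq:C}
\end{alignat}
In both cases, such a point is singular exactly when $q$ is a singular point of $\Gamma$ and $\tau=0$.

As $(x,y)\to0$ in $X\setminus Y$ or in $C_{X,Y}\setminus Y$, we have $h(x/|x|)\to0$, so $[x]$ approaches $\Gamma$. Since $\Gamma$ is compact, finitely many parametrisations \eqref{eq:X} and \eqref{eq:C} cover these two sets near the origin. We may assume that $(\tau,y,t)$ stays in a compact subset of the domain of each $\gamma$.

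\medskip
\noindent{\bf Step 3.} We read off the six claims.

\emph{Claims iii) and iv).} By \eqref{eq:X}, $\Sigma$ is the union of $Y$ and of the manifolds $\{(t(\sigma(y,t),1),y)\}$, one for each singular point $q$ of $\Gamma$. Their normal cones along $Y$ are the manifolds $\{(\lambda(\sigma(y,0),1),y)\}$. These meet only in $Y$, because the points $q$ are distinct. By \eqref{eq:C} they make up the singular locus of $C_{X,Y}$ outside $Y$. Finally, $Y\subset(C_{X,Y})_{\sing}$ because $f_d$ is reduced and $d\ge2$.

\emph{Claims ii) and v).} Let $A$ be $(C_{X,Y})_{\reg}$ or $C_{\Sigma,Y}\setminus Y$. If we vary $\lambda$ and $y$ in \eqref{eq:C} and keep $\tau$ fixed, we stay in $A$. So the tangent space to $A$ at $(x,y)$ contains the vectors
\[
(x,0)\qquad\text{and}\qquad \Bigl(\lambda\Bigl(\frac{\partial\gamma}{\partial y_i},0\Bigr),\,e_i\Bigr),\quad i=1,\dots,p,
\]
where $e_1,\dots,e_p$ is the standard basis of $\C^p$. As $x\to0$ we have $\lambda\to0$, and the last $p$ vectors tend to a basis of $Y$. This gives Whitney's conditions along $Y$.

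\emph{Claim vi).} Only the pair $((C_{X,Y})_{\reg},C_{\Sigma,Y}\setminus Y)$ remains. In the coordinates $(u,y,\lambda)$, where $x=\lambda(u,1)$, the set $C_{X,Y}\setminus Y$ is the product of $\{G(u,y,0)=0\}$ and $\C^*$. So Whitney's conditions hold by Lemma \ref{lem:puiseux}.

\emph{Claim i).} Fix $y$. The points \eqref{eq:X} with $\tau\neq0$ are regular points of $X_y$ and are dense in it. Differentiating in $\tau$ and in $t$, we see that the tangent plane $P(\tau,t)$ at such a point is spanned by
\[
\Bigl(1,\ \psi+\frac{\tau}{N}\frac{\partial\psi}{\partial\tau},\ 0\Bigr)
\qquad\text{and}\qquad
\Bigl(\gamma+t\frac{\partial\gamma}{\partial t},\ 1\Bigr).
\]
These vectors are continuous and linearly independent for all $(\tau,t)$, including $\tau=0$ and $t=0$. Hence every limit at the origin of tangent planes to $X_y$ is one of the planes $P(\tau,0)$. By \eqref{eq:C}, for $\tau\neq0$ this is a tangent plane to the cone $C_{X_y,0}=\{x;\ f_d(x,y)=0\}$, and for $\tau=0$ it is a limit of such planes. By Subsection \ref{ssec:exc}, $X_y$ has no exceptional tangents.
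\end{proof}

\section{Equisingularity of the deformation to the tangent cone}\label{sec:deformation}

Let $S\subset(\C^3,0)$ be the surface defined by $f=f_d+f_{d+1}+\cdots$, where $f_d$ is reduced and $d\ge2$. Put $\frakX=\{(x,t);\ t^{-d}f(tx)=0\}$ and $L=\{0\}\times\C$. If $S$ has no exceptional tangents, then $(\frakX_{\reg},L)$ satisfies Whitney's conditions \cite{LT79, GF13}. An example in \cite{PP25}, whose singular locus is a cusp, shows that $\frakX$ may nevertheless fail to be equisingular along $L$. The authors ask whether the following statement holds.

\begin{proposition}
Suppose that $S$ has no exceptional tangents and that the branches of $S_{\sing}$ are smooth, with pairwise distinct tangents. Then $\frakX_{\reg}$, $\frakX_{\sing}\setminus L$, $L$ form a Whitney stratification of $\frakX$.
\end{proposition}

\begin{proof}
Let $q$ be a point of $\Gamma=\{f_d=0\}\subset\proj^2$. Among the planes containing the line $q$, those that are not limits of tangent planes to $S$ form a non-empty open set. So we can choose coordinates as in Step 1 such that, in addition, $x_1=0$ is not such a limit. Put $G(u,t)=t^{-d}f(tu,t)$, and define $W$ and $Z$ by \eqref{eq:WZ}.

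Suppose that points of $Z\setminus\{t=0\}$ corresponding to regular points of $S$ tend to the origin. A limit of the tangent planes to $S$ at these points contains the $x_2$-axis. By Whitney's lemma \cite[Theorem 22.1]{Wh65} it also contains the limit of the secants through the origin, which is the $x_3$-axis. So it is the plane $x_1=0$, a contradiction. Thus $Z$ corresponds to $S_{\sing}$ outside $t=0$. If it is not empty, $Z$ is a curve meeting $t=0$ only at the origin. Hence $Z$ is the germ at $q$ of the strict transform of $S_{\sing}$. By hypothesis this germ is empty or a section, so Lemma \ref{lem:puiseux} applies.

For $x=\lambda(u,1)$ we have $t^{-d}f(tx)=\lambda^dG(u,\lambda t)$. So $\frakX\setminus L$ is locally the inverse image of $W$ under the submersion $(u,\lambda,t)\mapsto(u,\lambda t)$. Therefore $\frakX_{\sing}\setminus L$ is smooth and Whitney's conditions hold along it. Moreover, as in Step 2, finitely many maps
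\[
(\tau,\lambda,t)\mapsto\bigl(\lambda(\gamma(\tau,\lambda t),1),\,t\bigr)
\]
cover $\frakX\setminus L$, and varying $(\lambda,t)$ with $\tau$ fixed does not change the stratum. The derivatives in $\lambda$ and in $t$ are $((\gamma,1),0)+O(\lambda)$ and $(0,1)+O(\lambda^2)$. As $\lambda\to0$ they give the limit of the lines $\C(x,0)$ and the line $L$. So Whitney's conditions hold along $L$ as well.
\end{proof}

\end{document}
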